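# WHEN IS THE SINGLE-CLUSTER ALGORITHM PROVABLY MORE EFFICIENT?

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We prove bounds on the work that the single-cluster and single-spin algorithms need to estimate the Ising susceptibility to a given relative accuracy. On any graph of bounded degree with $N$ sites, the cost of the single-cluster algorithm is $O(N+\chi_*^2)$ site updates, where $\chi_*$ is the largest local susceptibility. At criticality, in a box of side $L$ with free boundaries, this is $O(L^{7/2})$ for $d=2$, $O(L^4)$ for $d=3$ and $O(L^d)$ for $d\ge4$. For $d=2$, with free or periodic boundaries, single-spin updating costs more by a factor of order at least $L^{1/2}$. For $d\ge3$, with free boundaries, the factor is at least $L^{1-o(1)}$ outside a set of sizes of density zero. In these cases no fixed advantage in updating speed can prevent a crossover to the cluster algorithm.

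## 1. Introduction

Near a critical point, a simulation that changes one spin at a time produces strongly correlated measurements. Swendsen and Wang [1] used the Fortuin–Kasteleyn representation [2] to flip whole clusters instead, and Wolff [3] introduced the variant that flips one cluster per step. Ito and Kohring [4] argued that the algorithms should be compared by the computer time needed for a given statistical accuracy. Their timings put the crossover to the single-cluster algorithm at $L\approx70$–$300$ in two dimensions and $L\approx80$–$200$ in three. The conclusion that it stays ahead on larger lattices rests on fitted exponents.

The slowness of single-spin dynamics is rigorously known. A variational argument gives $z\ge2-\eta$ [5], and Masaoka, Soejima and Watanabe [6] obtained $z\ge2$ for the spectral gap. For the Swendsen–Wang algorithm, Li and Sokal [7] proved a lower bound on the autocorrelation time. Comparison theorems show that on graphs of bounded degree this algorithm is no slower than heat-bath updating, up to a constant [8], and its critical mixing time is known on the complete graph [9].

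Polynomial upper bounds on all graphs are known for the subgraph, worm, random-cluster and Swendsen–Wang chains [10]. Feng, Guo and Zhang [11] recently reduced the cost of a sample to $\tilde O(N^2)$, that is, $\tilde O(L^6)$ in three dimensions, using single-bond updates. For the single-cluster algorithm, Cui and Gong [12] proved functional inequalities in one dimension by comparison with single-spin dynamics. None of these results shows that the single-cluster algorithm wins at the critical point in two or three dimensions, and we know of no earlier proof that it does.

We give such a proof, using the criterion of ref. 4 and the squared magnetization as observable. The main step is an upper bound on the cost of the unmodified single-cluster algorithm in terms of static quantities alone.

Several tools are borrowed. As in refs. 10 and 11, we switch bonds between two high-temperature graphs, and we lift them to clusters by the Grimmett–Janson coupling [13]. Ref. 11 also bounds covariances with one fixed observable, there the number of bonds. Our additional observation is that, for the squared magnetization, switching weights each bond by the sizes of the adjacent clusters, which are the rates at which the single-cluster algorithm flips them.

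## 2. The algorithms

Consider spins $\sigma_x=\pm1$ on a finite graph with $N$ sites and maximum degree $\Delta$. The weight of a configuration is $e^{\beta H}$, where $\beta>0$ and $H=\sum_{xy}\sigma_x\sigma_y$ is a sum over bonds. Put $t=\tanh\beta$, $p=1-e^{-2\beta}$, $M=\sum_x\sigma_x$, and

$$
\chi_x=\langle\sigma_xM\rangle,\qquad \chi_*=\max_x\chi_x,\qquad S=\langle M^2\rangle=N\chi,\qquad U=\frac{\langle M^4\rangle}{\langle M^2\rangle^2}-1 .
$$

With periodic boundaries, $\chi_*=\chi$.

We use the Griffiths and FKG inequalities freely. We also use the Gaussian inequality [14]: a $2m$-point function is at most the sum over pairings of the products of two-point functions. In particular $U\le2$. The letters $c$ and $K$ denote positive constants that do not depend on the size of the system, and $\|\cdot\|$ is the $L^2$ norm in equilibrium.

A *single-spin algorithm* repeats two operations:

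1) Select a site $x$, either uniformly at random or in a fixed order that visits each site once per sweep.
2) Reverse $\sigma_x$ with probability $a_+$ or $a_-$, according to its sign. These positive numbers depend on the other spins and satisfy detailed balance.

For random selection we impose no other condition, and we set $\theta=1$. For a fixed order we assume $a_++a_-\le2-2\theta$ for some constant $\theta>0$. This covers the heat-bath rule. It covers the Metropolis rule if moves that leave the energy unchanged are accepted with a fixed probability in $(0,1)$. Without such a proviso ergodicity can fail: checkerboard Metropolis updating on an even square torus turns stripes of width one into stripes forever.

The *single-cluster algorithm* repeats three operations:

1) Select a seed $o$ uniformly at random.
2) Open each bond between equal spins independently with probability $p$, and find the open cluster of $o$. Only bonds touching that cluster need to be examined.
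3) Reverse the spins of that cluster.

Let $\omega$ be the set of all open bonds in operation 2. In equilibrium $\omega$ has the random-cluster distribution, proportional to $(p/(1-p))^{|\omega|}2^{k(\omega)}$, where $k(\omega)$ is the number of clusters. Given $\omega$, the clusters carry independent uniform signs [2]. We write $\mathbb E$ for the joint expectation and put $Q=\sum_C|C|^2$, summed over the clusters of $\omega$. Then $\mathbb E[M^2|\omega]=Q$, and the mean size of the flipped cluster is $\mathbb EQ/N=\chi$.

## 3. Results

For an observable $F$ measured after every step of a stationary run, let

$$
s^2(F)=\lim_{n\to\infty}n\,\mathrm{Var}\Big(\frac1n\sum_{i=1}^nF_i\Big)=2\tau_{int,F}\,\mathrm{Var}\,F .
$$

A step costs one site update for random single-spin updating, $N$ for a sweep in fixed order, and on average $\chi$ for a cluster flip. Define

$$
W=(\text{site updates per step})\times\frac{s^2(M^2)}{S^2}.
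$$

As $\epsilon\to0$, estimating $\chi$ with relative standard error $\epsilon$ takes $W/\epsilon^2$ site updates. Equivalently, $W=2UN\tau$, where $\tau$ is the integrated autocorrelation time of $M^2$ in units of $N$ site updates. We write $W_{sc}$ for the single-cluster algorithm and $W_{ss}$ for any of the single-spin algorithms above.

**Theorem 1.** *On every graph and at every temperature,*

$$
W_{sc}\le\big(\sqrt N+\kappa\chi_*\big)^2,\qquad \kappa=\sqrt{2\Delta t(1-t)} .\tag{1}
$$

*More generally, let $F=\sum a_{u_1\dots u_{2k}}\sigma_{u_1}\cdots\sigma_{u_{2k}}$ with all coefficients in $[-1,1]$. For $k=1$, the quantity $\chi s^2(F)/S^2$ obeys the bound (1). For every $k$,*

$$
\chi\,s^2(F)/S^{2k}\le K(k,\Delta,\beta)\,(N+\chi_*^2).\tag{2}
$$

The proof is in Appendix A. The general form includes $M^4$ and the structure factor, which enter the Binder cumulant and the second-moment correlation length.

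In the other direction, the usual variational argument (Appendix B) gives

$$
W_{ss}\ge\tfrac14\theta U^2N\chi-2 .\tag{3}
$$

The leading constants in (1) and (3) are sharp as $\beta\to0$. In that limit the cluster algorithm and random-site Metropolis updating coincide, and $W/N\to1$ for large $N$.

Suppose that, on a given machine, a cluster site update takes $\rho$ times as long as a single-spin update. Vectorization and multi-spin coding enter through $\rho$. By (1) and (3), the cluster algorithm needs less computer time whenever

$$
\rho\,\big(\sqrt N+\kappa\chi_*\big)^2<\tfrac14\theta U^2N\chi-2 .\tag{4}
$$

This sufficient condition contains no autocorrelation time. At the critical point of the square lattice, $\kappa\approx1.39$.

In two dimensions the lower bound (3) can be improved.

**Theorem 2.** *On the $L\times L$ lattice at $\beta_c$, with free or periodic boundaries, and for all large $L$,*

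$$
W_{sc}\le KL^{7/2},\qquad W_{ss}\ge cL^4 .
$$

*Hence the cluster algorithm is more efficient for every $L\ge K(1+\rho^2)$.*

The proof, in Appendix B, also shows that $U\ge c$. The exponents of $\tau$ therefore satisfy $z_{sc}\le3/2$ and $z_{ss}\ge2$.

In three dimensions no exact solution is available. To use (3) we must show that $M^2$ fluctuates, so that $U$ is not too small. Appendix C does this without any scaling hypothesis.

**Theorem 3.** *Let $d\ge3$, and consider the box of side $L$ with free boundaries at $\beta_c$. For every $L$,*

$$
W_{sc}\le KL^4\quad(d=3),\qquad W_{sc}\le KL^d\quad(d\ge4).
$$

*For all but $O(n/\log n)$ of the sizes $L\in[n,2n]$,*

$$
\frac{W_{ss}}{W_{sc}}\ge\frac{c\,L}{(\log L)^{2d+4}} .
$$

Along these sizes $z_{sc}\le1$ in three dimensions. For $d\ge4$, the cost $W_{sc}$ is at most a constant times the cost of writing down one configuration.

For periodic boundaries in $d\ge3$ the comparison is conditional. There (1) and (3) give

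$$
W_{ss}/W_{sc}\ge c\,U^2\min(\chi,N/\chi)
$$

once $\theta U^2N\chi\ge16$. At $\beta_c$ we have $\chi\ge cL$, by (C1) below and Griffiths' inequality. We also have $\chi/N\to0$, because the spontaneous magnetization vanishes [15]. The ratio therefore diverges along any sequence of sizes on which $U$ stays bounded away from zero. Finite-size scaling predicts this behaviour of $U$, but we have not proved it for these tori.

Finally, like the criterion of ref. 4, our bounds concern the statistical error of a long run. They do not bound the equilibration time or the autocorrelation time of the energy. The exponents $3/2$ and $1$ lie well above the measured ones, so the theorems establish the crossover without locating it sharply.

## Appendix A

This appendix proves Theorem 1. For an irreducible reversible chain, let $\mathcal E(g)=\frac12\mathbb E(g(\sigma')-g(\sigma))^2$, where $\sigma\to\sigma'$ is one stationary step. The spectral decomposition gives the standard formula

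$$
s^2(F)=2\sup_g\frac{\mathrm{Cov}(F,g)^2}{\mathcal E(g)}-\mathrm{Var}\,F,\tag{A1}
$$

with the supremum over nonconstant $g$. We must therefore bound $\mathrm{Cov}(F,g)$ for an arbitrary function $g$ of the spins.

**Expansion in cluster signs.** For fixed $\omega$, write

$$
g=\sum_J\hat g_J\prod_{C\in J}\sigma_C ,
$$

where $J$ runs over sets of clusters and $\sigma_C$ is the sign of $C$. The algorithm flips $C$ with probability $|C|/N$. Hence

$$
\frac N2\,\mathcal E(g)=\mathbb E\sum_J\Big(\sum_{C\in J}|C|\Big)\hat g_J^{\,2}\ \ge\ [g]^2:=\mathbb E\sum_{\{C,C'\}}(|C|+|C'|)\,\hat g_{CC'}^{\,2}.\tag{A2}
$$

The last sum is over unordered pairs of distinct clusters. Equality holds for $g=H$, and $\hat H_{CC'}$ is the number of bonds between $C$ and $C'$.

Put $f(\omega)=\hat g_\emptyset=\mathbb E[g|\omega]$. Then

$$
\mathrm{Cov}(F,g)=\mathrm{Cov}(F,f)+\mathbb E\sum_{J\ne\emptyset}\hat F_J\,\hat g_J .\tag{A3}
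$$

For a bond $xy$, let $\nabla_{xy}f=f(\omega\cup\{xy\})-f(\omega)$, and let $C_x$ denote the cluster of $x$. Opening the bond imposes $\sigma_{C_x}=\sigma_{C_y}$, so

$$
\nabla_{xy}f=\hat g_{C_xC_y}\ \text{ if }C_x\neq C_y,\qquad \nabla_{xy}f=0\ \text{ otherwise.}\tag{A4}
$$

**Lemma A1.** *For any function $f$ of $\omega$ and any sites $u,v$,*

$$
|\mathrm{Cov}(\sigma_u\sigma_v,f)|\le t\sum_{(x,y)}\langle\sigma_y\sigma_v\rangle\;\mathbb E\big[\sigma_u\sigma_x\,|\nabla_{xy}f|\big],
$$

*where the sum is over oriented bonds.*

*Proof.* All terms on the right are nonnegative, so we may assume $u\ne v$. For a set of bonds $A$, let $\partial A$ be its set of sites of odd degree. Write $\oplus$ for symmetric difference and put $Z=\sum_{\partial A=\emptyset}t^{|A|}$. For a function $h$ of $\omega$, let $\bar h(A)$ be the mean of $h(A\cup\xi)$, where $\xi$ contains each bond independently with probability $t$.

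For every set of sites $X$, with $\sigma_X=\prod_{x\in X}\sigma_x$, we have

$$
Z^{-1}\sum_{\partial A=X}t^{|A|}\,\bar h(A)=\mathbb E[\sigma_X\,h(\omega)].\tag{A5}
$$

This is the coupling of ref. 13 with sources. To check it, let $m$ be the number of bonds of the graph. Each pair $A\subset\omega$ has weight $t^{|\omega|}(1-t)^{m-|\omega|}$ in the sum. The number of $A\subset\omega$ with $\partial A=X$ is $2^{|\omega|-N+k(\omega)}$ if every cluster contains an even number of points of $X$, and is zero otherwise. The indicator of this parity condition is $\mathbb E[\sigma_X|\omega]$. Since $2t/(1-t)=p/(1-p)$, (A5) holds up to a constant factor, which is fixed by taking $X=\emptyset$ and $h=1$.

It follows that

$$
\mathrm{Cov}(\sigma_u\sigma_v,f)=Z^{-2}\sum_{\partial A=\emptyset,\ \partial B=\{u,v\}}t^{|A|+|B|}\big(\bar f(B)-\bar f(A)\big).
$$

For each $D$ with $\partial D=\{u,v\}$, fix a self-avoiding path $\gamma(D)\subset D$ from $u$ to $v$. Take $\gamma=\gamma(A\oplus B)$. The map $(A,B)\mapsto(B\oplus\gamma,A\oplus\gamma)$ is an involution on the pairs in the sum, and it preserves $|A|+|B|$. We may therefore replace $\bar f(B)$ by $\bar f(A\oplus\gamma)$.

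Let $\gamma_j$ consist of the first $j$ bonds of $\gamma$, and put $(A_j,B_j)=(A\oplus\gamma_j,B\oplus\gamma_j)$. Then

$$
|\bar f(A\oplus\gamma)-\bar f(A)|\le\sum_j|\bar f(A_j)-\bar f(A_{j-1})| .
$$

Let $e$ be the $j$th bond. Exactly one of the pairs with indices $j-1$ and $j$ has the form $(A',B'\cup\{e\})$ with $e\notin A'\cup B'$. Label the ends of $e$ as $x,y$, with $x$ the point up to which that pair has been switched. Then

$$
\partial A'=\{u\}\oplus\{x\},\qquad \partial B'=\{y\}\oplus\{v\},\qquad t^{|A|+|B|}=t\cdot t^{|A'|+|B'|},
$$

and the $j$th increment is at most $\overline{|\nabla_{xy}f|}(A')$.

The data $(A',B',x,y)$ determine $A\oplus B$, hence $\gamma$, hence $j$ and the switched part of $\gamma$. They therefore determine $(A,B,j)$. We may thus bound the sum by summing freely over $A'$, $B'$ and $(x,y)$. Applying (A5) to the sums over $A'$ and $B'$ proves the lemma. ∎

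The next lemma controls $\delta H=H(\sigma')-H(\sigma)$ in one cluster flip. Its proof uses the bond fluctuation of an explored cluster, as in ref. 16, and is in the spirit of ref. 7.

**Lemma A2.** $[H]^2\le2\Delta S(1-t)/t$.

*Proof.* Fix $\sigma$ and $o$. Reveal, one at a time, every bond between equal spins that touches the part of $C_o$ found so far, including bonds with both ends in it. Let $\nu$ be the total number revealed, and put

$$
Y=(\text{number of open bonds in }C_o)-p\nu .
$$

This is a stopped martingale whose increments have variance $p(1-p)$. Since $\nu\le\Delta|C_o|$, we get $\mathbb EY^2\le p(1-p)\Delta\chi$.

Flipping $C_o$ preserves the joint law of $(o,\omega,\sigma)$. It changes $Y$ into a variable $Y'$ with the same law, and it changes $\nu$ by $\delta H/2$. Thus

$$
\delta H=\frac2p\,(Y-Y'),\tag{A6}
$$

and $\mathbb E(\delta H)^2\le16\Delta\chi(1-p)/p=8\Delta\chi(1-t)/t$. By the equality case of (A2), $[H]^2=\frac N4\mathbb E(\delta H)^2$. ∎

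**Proof of Theorem 1 for $k=1$.** Sum Lemma A1 over $u$ and $v$, and use $\mathbb E[M\sigma_x|\omega]=|C_x|$. By (A4), the Cauchy–Schwarz inequality and Lemma A2,

$$
|\mathrm{Cov}(F,f)|\le t\chi_*\,\mathbb E\sum_{\{C,C'\}}(|C|+|C'|)\,\hat H_{CC'}\,|\hat g_{CC'}|\le t\chi_*[H][g]\le\kappa\chi_*\sqrt S\,[g].
$$

Only pairs contribute to the second term of (A3), and $|\hat F_{CC'}|\le2|C||C'|$. Moreover,

$$
\sum_{\{C,C'\}}\frac{4|C|^2|C'|^2}{|C|+|C'|}\le\sum_{\{C,C'\}}|C||C'|(|C|+|C'|)\le NQ .\tag{A7}
$$

That term is therefore at most $\sqrt{NS}\,[g]$ in absolute value. With (A2) we obtain

$$
\mathrm{Cov}(F,g)^2\le\tfrac12NS\,(\sqrt N+\kappa\chi_*)^2\,\mathcal E(g).
$$

Now (A1) and $S=N\chi$ give (1). ∎

**Proof of (2).** By (A1), it suffices to bound each term of (A3) by

$$
K(\sqrt N+\chi_*)\,S^{k-1/2}\,(N\mathcal E(g))^{1/2}.
$$

The Jensen and Gaussian inequalities give $\mathbb EQ^m\le\langle M^{2m}\rangle\le KS^m$ for each fixed $m$.

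If $J$ contains $2j$ clusters, with $1\le j\le k$, expanding $M^{2k}=(\sum_C|C|\sigma_C)^{2k}$ gives

$$
|\hat F_J|\le KQ^{k-j}\prod_{C\in J}|C| .
$$

The other coefficients with $J\ne\emptyset$ vanish. Keeping two clusters in the denominator and using (A7), we find

$$
\sum_{J\ne\emptyset}\frac{\hat F_J^2}{\sum_{C\in J}|C|}\le KNQ^{2k-1}.
$$

The Cauchy–Schwarz inequality and (A2) now bound the second term of (A3).

For the first term, repeat the proof of Lemma A1 with an even set $X$ in place of $\{u,v\}$. A set $D$ with $\partial D=X$ contains bond-disjoint self-avoiding paths that pair the points of $X$, as one sees by removing one path at a time. Fix such paths for each $D$ and switch them in succession. At each stage $\partial A'=X_1\oplus\{x\}$ and $\partial B'=(X\setminus X_1)\oplus\{y\}$ for an odd subset $X_1\subset X$, and the encoding is again injective. Hence

$$
|\mathrm{Cov}(\sigma_X,f)|\le t\sum_{X_1\subset X\text{ odd}}\ \sum_{(x,y)}\langle\sigma_y\sigma_{X\setminus X_1}\rangle\,\mathbb E\big[\sigma_{X_1}\sigma_x|\nabla_{xy}f|\big].
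$$

Apply this with $X$ the set of sites occurring an odd number of times among $u_1,\dots,u_{2k}$. Each $X_1$ arises from an odd subset of the $2k$ indices, and all terms are nonnegative. Summing over the $u_i$ gives

$$
|\mathrm{Cov}(F,f)|\le K\sum_{j=0}^{k-1}\sum_{(x,y)}\langle\sigma_yM^{2k-2j-1}\rangle\,\mathbb E\big[\sigma_xM^{2j+1}|\nabla_{xy}f|\big].
$$

The Gaussian inequality, applied to the spins and to the independent cluster signs, gives

$$
\langle\sigma_yM^{2i+1}\rangle\le K\chi_*S^i,\qquad \mathbb E[\sigma_xM^{2j+1}|\omega]\le K|C_x|Q^j .
$$

Also $\mathbb E[(\delta H)^2|\omega]=\frac4N\sum_{\{C,C'\}}(|C|+|C'|)\hat H_{CC'}^2$. Using (A4) and the Cauchy–Schwarz inequality as before,

$$
|\mathrm{Cov}(F,f)|\le K\chi_*\sum_{j=0}^{k-1}S^{k-j-1}\Big(N\,\mathbb E\big[Q^{2j}(\delta H)^2\big]\Big)^{1/2}[g].
$$

It remains to prove $\mathbb E[Q^{2j}(\delta H)^2]\le KS^{2j}\chi$. Write $Q=|C_o|^2+Q_{out}$ and treat the two parts separately.

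Given $o$, the set $C_o$ and its sign, the other sites carry the Ising model and its clusters on the remaining graph. Up to a sign, $\delta H$ is a linear form in those spins with nonnegative coefficients. Its conditional fourth moment is thus at most three times the square of its conditional second moment. By Griffiths' inequality, the conditional mean of $Q_{out}^{4j}$ is at most $KS^{4j}$. The conditional Cauchy–Schwarz inequality gives

$$
\mathbb E[Q_{out}^{2j}(\delta H)^2]\le KS^{2j}\,\mathbb E(\delta H)^2\le KS^{2j}\chi .
$$

For the other part, use $|C_o|^{4j}(\delta H)^2\le|C_o|^{4j+1}+|\delta H|^{8j+2}$. The squared increments of $Y$ sum to at most $\Delta|C_o|$. By (A6) and Burkholder's inequality, $\mathbb E|\delta H|^{8j+2}\le K\mathbb E|C_o|^{4j+1}$. Finally,

$$
\mathbb E|C_o|^{4j+1}=\frac1N\mathbb E\sum_C|C|^{4j+2}\le\frac1N\mathbb EQ^{2j+1}\le KS^{2j}\chi .\qquad ∎
$$

## Appendix B

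This appendix proves (3) and Theorem 2. Let $\Pi_x$ be conditional expectation given all spins except $\sigma_x$. It is an orthogonal projection. Put $D_x=1-\Pi_x$ and $\mathcal D(g)=\sum_x\|D_xg\|^2$.

**Lemma B1.** *For every nonconstant $g$,*

$$
W_{ss}\ge\theta N\,\frac{\mathrm{Cov}(M^2,g)^2}{S^2\,\mathcal D(g)}-2 .
$$

*Proof.* The update at $x$ is the operator $P_x=\Pi_x+\lambda_xD_x$, where $\lambda_x=1-a_+-a_-\in[-1,1)$ depends only on the other spins. For random selection this gives $\mathcal E(g)\le2\mathcal D(g)/N$, and the claim follows from (A1) and $U\le2$.

For a fixed order, let $P=P_1\cdots P_N$. Now $|\lambda_x|<1$, so $P$ strictly contracts functions of mean zero, and we can solve $h-Ph=M^2-S$. Summing the autocovariances gives $s^2(M^2)=\|h\|^2-\|Ph\|^2$.

Put $h_N=h$ and $h_{x-1}=P_xh_x$, so that $h_0=Ph$. Telescoping yields

$$
\mathrm{Cov}(M^2,g)=\sum_x\big\langle(1-\lambda_x)\,D_xg\,D_xh_x\big\rangle,\qquad s^2(M^2)=\sum_x\big\langle(1-\lambda_x^2)(D_xh_x)^2\big\rangle .
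$$

Since $(1-\lambda_x)/(1+\lambda_x)\le1/\theta$, the Cauchy–Schwarz inequality gives $\mathrm{Cov}(M^2,g)^2\le\theta^{-1}\mathcal D(g)\,s^2(M^2)$. A sweep costs $N$ updates. ∎

Flipping $\sigma_x$ changes $M^2$ by $4(1-\sigma_xM)$, so $\|D_xM^2\|^2\le4(1-2\chi_x+S)\le4S$. Taking $g=M^2$ in Lemma B1 proves (3).

**Static estimates in two dimensions.** We use three known facts at $\beta_c$.

1) The magnetization at the centre of a square of side $n$ with plus boundary spins is at most $Kn^{-1/8}$ [17, Theorem 1.2].
2) In a free square of side $n$, two spins at distance of order $n$ from each other and from the boundary have correlation at least $cn^{-1/4}$ [17, Theorem 1.1].
3) The probability of an open crossing of a rectangle of bounded aspect ratio is bounded away from $0$ and $1$, uniformly in its size and boundary condition [18, Theorem 1].

By Griffiths' inequality, fact 1 gives $\langle\sigma_x\sigma_y\rangle\le K(1+\mathrm{dist}(x,y))^{-1/4}$ for both free and periodic boundaries. Let $m_r$ be the sum of the spins in row $r$. Together with fact 2, we obtain

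$$
\chi_*\le KL^{7/4},\qquad\langle m_r^2\rangle\le KL^{7/4},\qquad cL^{15/4}\le S\le KL^{15/4}.\tag{B1}
$$

The upper bound of Theorem 2 now follows from (1).

Next we show that

$$
\mathrm{Var}\,M^2\ge cL^{15/2}.\tag{B2}
$$

Take two squares $R_1,R_2$ of side $\lfloor L/10\rfloor$. Place them so that the square $R_1^+$, concentric with $R_1$ and three times as wide, lies in the lattice and is disjoint from $R_2$. Let $\mathcal G$ be the event that no open path leads from $R_1$ to the outside of $R_1^+$. Fact 3, applied to four rectangles, and the FKG inequality give $\mathbb P(\mathcal G)\ge c$. This event does not depend on the bonds inside $R_1$ or $R_2$.

Let $Q_i$ be the sum of squared cluster sizes for the restriction of $\omega$ to $R_i$. It is increasing in $\omega$. Given all other bonds, the bonds in the two squares dominate two independent free random-cluster configurations. On $\mathcal G$ no cluster meets both squares. Therefore

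$$
\mathrm{Var}\,M^2\ge\mathbb E\,\mathrm{Var}(M^2|\omega)=4\,\mathbb E\sum_{\{C,C'\}}|C|^2|C'|^2\ge4\,\mathbb E[1_{\mathcal G}Q_1Q_2]\ge cL^{15/2}.
$$

This proves (B2), and with (B1) it gives $U\ge c$.

**A slow test function.** Since $M^2=\sum_{r,r'}m_rm_{r'}$, some product $b=m_rm_{r'}$ satisfies

$$
\mathrm{Cov}(M^2,b)\ge cL^{11/2},\qquad\|b\|\le KL^{7/4}.\tag{B3}
$$

The second estimate follows from (B1) and the Gaussian inequality. We smooth $b$ using the detectability lemma and a Chebyshev polynomial, following refs. 6 and 19. Because $b$ depends on only two rows, the result will stay correlated with $M^2$.

Divide the sites into at most five classes, none containing two neighbours, and number them class by class. Put $T=\Pi_N\cdots\Pi_1$. For any function $\psi$,

$$
\mathcal D(T\psi)\le16\,\big(\|\psi\|^2-\|T\psi\|^2\big).\tag{B4}
$$

To see this, put $\psi_0=\psi$ and $\psi_y=\Pi_y\psi_{y-1}$. Then $D_x\psi_x=0$. If $y$ is not a neighbour of $x$, then $\Pi_y$ commutes with $D_x$, so $\|D_x\psi_y\|\le\|D_x\psi_{y-1}\|$. Consequently $\|D_x\psi_N\|\le\sum_{y\sim x}\|\psi_y-\psi_{y-1}\|$. Square, sum over $x$, and use $\sum_y\|\psi_y-\psi_{y-1}\|^2=\|\psi\|^2-\|T\psi\|^2$.

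For $n\ge1$, define the polynomial $q$ of degree $n$ by

$$
q(\cos^2\phi)=\frac{\sin(2n+1)\phi}{(2n+1)\sin\phi}.
$$

It satisfies $q(1)=1$. On $[0,1]$ it satisfies $|q(\lambda)|\le1$ and $(1-\lambda)q(\lambda)^2\le(2n+1)^{-2}$. Set $g=T\,q(T^*T)\,b$. By (B4),

$$
\|g\|\le\|b\|,\qquad\mathcal D(g)\le4\|b\|^2/n^2.\tag{B5}
$$

Let $V_{in}$ be the set of sites within distance $5(2n+1)$ of the two rows, so that $|V_{in}|\le KnL$. Write $M=M_{in}+M_{out}$ accordingly.

Suppose a function depends only on the spins in a set $X$. When the projections of one class are applied to it, only those at sites of $X$ act, and the set grows by at most one lattice spacing. Thus only projections at sites of $V_{in}$ act in forming $T(T^*T)^jb$ for $j\le n$. These projections are self-adjoint and fix both $1$ and $M_{out}^2$. Since $q(1)=1$, the difference $g-b$ is orthogonal to both functions.

By the Gaussian and Griffiths inequalities, and then (B1),

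$$
\begin{aligned}
|\mathrm{Cov}(M^2,g-b)|&\le2\|b\|\,\|M_{in}(M+M_{out})\|\\
&\le K\|b\|\,(|V_{in}|\chi_*S)^{1/2}\le KL^{11/2}(n/L)^{1/2}.
\end{aligned}
$$

Choose $n=\lfloor\delta L\rfloor$ with a sufficiently small constant $\delta$. Then (B3) and (B5) give $\mathrm{Cov}(M^2,g)\ge cL^{11/2}$ and $\mathcal D(g)\le KL^{3/2}$. By Lemma B1,

$$
W_{ss}\ge c\,L^2\,\frac{L^{11}}{L^{15/2}L^{3/2}}-2=cL^4-2 .
$$

This completes the proof of Theorem 2. ∎

## Appendix C

This appendix proves Theorem 3. Throughout, $d\ge3$, $\beta=\beta_c$ and boundaries are free. Subscripts on $S$ and $U$ give the side of the box. We use two classical facts.

1) The infrared bound [20]: the infinite-volume free two-point function satisfies $G(x)\le K(1+|x|)^{2-d}$. It dominates the two-point function of every box.
2) The Simon–Lieb bound [21]: in the free box $[-r,r]^d$, the correlations of the central spin with the boundary spins sum to at least $c$, uniformly in $r$.

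Sum the first bound over the box. Sum the second over the concentric boxes that fit inside it, using Griffiths' inequality. This gives

$$
cL\le\chi_*\le KL^2.\tag{C1}
$$

The upper bounds of Theorem 3 follow from (1) and (C1). The comparison needs the following lemma.

**Lemma C1.** *There is $c_0>0$ such that, if $\ell<L$ and $S_L\le2S_\ell$, then*

$$
U_\ell+U_L\ge c_0\,(L-\ell)/L .
$$

*Proof.* We show that small fluctuations would produce dominant clusters that can be joined to give long-range order.

Let $Q'$ be $Q$ with the term of one largest cluster removed. Call a box *good* if $Q\ge3S/4$ and $Q'<S/4$, where $S$ is the value for that box. A good box has one cluster with $|C|^2>S/2$, which we call its giant. All its other clusters have $|C|^2<S/4$. Conditioning on $\omega$ gives

$$
US^2=\mathrm{Var}\,Q+2\,\mathbb E\Big[Q^2-\sum_C|C|^4\Big]\ge\mathrm{Var}\,Q+2\,\mathbb E[QQ'].
$$

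By the Chebyshev and Markov inequalities,

$$
\mathbb P(\text{not good})\le\frac{16\,\mathrm{Var}\,Q}{S^2}+\frac{16\,\mathbb E[QQ']}{3S^2}\le16\,U.\tag{C2}
$$

We next couple the free random-cluster configurations $\omega^\Lambda$ of all boxes $\Lambda\subset\mathbb Z^d$ by coupling from the past [22]. Give each bond an independent Poisson clock on $(-\infty,0]$ with uniform marks in $[0,1]$. When the clock of a bond in $\Lambda$ rings, open the bond if the mark is below a threshold, and close it otherwise. The threshold is $p$ if its ends are connected by other open bonds of $\Lambda$, and $p/(2-p)$ if not.

This is the monotone heat-bath dynamics of the random-cluster model. Start with all bonds closed, let the starting time tend to $-\infty$, and call the limit at time zero $\omega^\Lambda$. It has the required law and depends only on the clocks in $\Lambda$. Moreover $\omega^{\Lambda'}\subset\omega^\Lambda$ whenever $\Lambda'\subset\Lambda$.

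Suppose that $\Lambda'\subset\Lambda$ are good boxes of sides $\ell$ and $L$. The giant of $\Lambda'$ has $|C|^2>S_\ell/2\ge S_L/4$, so it lies in the giant of $\Lambda$. Hence two good $L$-boxes that contain a common good $\ell$-box have intersecting giants.

Tile a two-dimensional layer of $\mathbb Z^d$ by $L$-boxes, which we call blocks and index by $\mathbb Z^2$. One can pass from a block to its neighbour by $j=\lceil L/(L-\ell)\rceil$ translations, each of length at most $L-\ell$. Consecutive translates contain a common $\ell$-box; fix one for each pair. Declare the corresponding bond of $\mathbb Z^2$ open if all $j+1$ translates and all $j$ smaller boxes are good. By (C2), it is closed with probability at most

$$
\epsilon=\frac{48L}{L-\ell}\,(U_\ell+U_L).
$$

Its state depends only on the clocks in its two blocks. Any $m$ bonds of $\mathbb Z^2$ include at least $m/7$ with no common endpoints, so they are all closed with probability at most $\epsilon^{m/7}$ when $\epsilon\le1$. If $\epsilon$ is below an absolute constant $\epsilon_0$, the Peierls argument shows that any two points of $\mathbb Z^2$ are joined by open bonds with probability at least $1/2$.

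On that event the giants of the two blocks are connected in $\omega^\Lambda$ for all sufficiently large $\Lambda$. The sum of $G(x-y)$ over $x$ in one block and $y$ in the other is then at least $1/2$, however far apart the blocks are. This contradicts the infrared bound. Hence $\epsilon\ge\epsilon_0$. ∎

**Counting the exceptional sizes.** Let $n$ be large and put $w=\lceil n/(\log n)^2\rceil$. By Griffiths' inequality $S_L$ is nondecreasing, and $1\le S_L\le L^{2d}$. The integers in $[n,3n]$ therefore split into at most $K\log n$ intervals on which $\lfloor\log_2S_L\rfloor$ is constant.

By Lemma C1, two sizes in the same interval that both have $U_L<c_0w/(6n)$ differ by less than $w$. Discard all such sizes; there are at most $w$ in each interval. Also discard the last $w$ sizes of each interval. In total $O(n/\log n)$ sizes are discarded, and every remaining $L\in[n,2n]$ satisfies

$$
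U_L\ge c/(\log L)^2,\qquad S_{L+w}\le2S_L .\tag{C3}
$$

The box of side $L+w$ contains at least $w^d$ translates of the box of side $L$. They place a site attaining $\chi_*$ at $w^d$ different positions. By Griffiths' inequality and (C3),

$$
w^d\chi_*\le S_{L+w}\le2N\chi ,
$$

where $N$, $\chi$ and $\chi_*$ refer to side $L$. Thus $\chi\ge c\chi_*/(\log L)^{2d}$. Inserting this and (C3) into (3), and dividing by (1), we obtain

$$
\frac{W_{ss}}{W_{sc}}\ge\frac{c}{(\log L)^{2d+4}}\cdot\frac{N\chi_*}{N+\chi_*^2}\ge\frac{c\,\min(\chi_*,N/\chi_*)}{(\log L)^{2d+4}} .
$$

By (C1), the minimum is at least $cL$ for $d\ge3$. This proves Theorem 3. ∎
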